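\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathcal D}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Recurrence on the Dirichlet space]{Multiple recurrence and frequent hypercyclicity on the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
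Let $T$ be the adjoint of multiplication by a non-constant multiplier $\phi$ of the Dirichlet space. Costakis and Parissis asked when $T$ is recurrent, topologically multiply recurrent, hypercyclic or frequently hypercyclic. We prove that the first three properties are equivalent, that they force all the powers of $T$ to be disjoint hypercyclic, and we characterize them in terms of $|\phi|$. When $\inf|\phi|<1$ we prove that $T$ is frequently hypercyclic if and only if it preserves a probability measure of full support, with no assumption of ergodicity or integrability, and we express this as a condition on the powers of $\phi$. No description by eigenvectors is possible: we construct a H\"older continuous $\phi$ for which $T$ is frequently hypercyclic and has no unimodular eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the main forms of recurrence for adjoints of multiplication operators on the Dirichlet space. We start with notation. We write $\D$ for the unit disk, $\T$ for the unit circle, and $dA$ and $dx$ for normalized area and arc length on them. The \emph{Dirichlet space} $\DD$ is the Hilbert space of holomorphic functions on $\D$ with
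$$\|f\|^2=|f(0)|^2+D(f)<\infty,\qquad D(f)=\int_\D|f'|^2\,dA .$$
The constant function $\one$ satisfies $\langle f,\one\rangle=f(0)$. A \emph{multiplier} is a function $\phi$ with $\phi\DD\subset\DD$; it defines a bounded operator $M_\phi f=\phi f$. Values on $\T$ are radial limits. All Hilbert spaces are complex and separable, $B(v,r)$ is an open ball, and $c,C$ are positive constants which may change from line to line.

\begin{definition}
An operator $T$ is \emph{hypercyclic} if it has a dense orbit. It is \emph{frequently hypercyclic} if some vector $x$ is such that $\{n:T^nx\in U\}$ has positive lower density for all non-empty open sets $U$. It has \emph{property $\mathcal A$} if each non-empty open $U$ admits a vector $x$, depending on $U$, for which this set has positive upper density.
\end{definition}

\begin{definition}
An operator $T$ is \emph{topologically multiply recurrent} if, given $q\in\N$ and a non-empty open $U$, some $n\geq1$ satisfies $U\cap T^{-n}U\cap\dots\cap T^{-qn}U\neq\emptyset$. It is \emph{recurrent} if this holds for $q=1$.
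\end{definition}

By Szemer\'edi's theorem, property $\mathcal A$ implies topological multiple recurrence \cite{CP}. Thus
\begin{equation}\label{e.chain}
\text{frequently hypercyclic}\Rightarrow\mathcal A\Rightarrow\text{multiply recurrent}\Rightarrow\text{recurrent}.
\end{equation}
None of these implications can be reversed on Hilbert space. Some hypercyclic weighted shifts are not multiply recurrent \cite{CP}, and Menet \cite{Me} found chaotic operators, which have property $\mathcal A$, that are not frequently hypercyclic. For the middle implication see Example \ref{ex.z}. General background can be found in \cite{BM} and \cite{GMM}.

On the Hardy and Bergman spaces, each property in \eqref{e.chain} holds for $M_\phi^*$, with $\phi$ non-constant, exactly when $\phi(\D)$ meets $\T$; see \cite{GS}, \cite{BG} and \cite[Proposition 6.1]{CP}. This fails on $\DD$, because a multiplier with $|\phi|<1$ need not be a contraction; compare \cite{CS}. Up to similarity, the operators $M_\phi^*$ on $\DD$ form the commutant of the Bergman backward shift. Bourdon and Shapiro \cite{BS} asked which of them are hypercyclic. They reduced the problem to self-maps of $\D$ and obtained partial results in terms of the contact of $\phi(\D)$ with $\T$. Costakis and Parissis \cite[Question 7.3]{CP} then asked for characterizations of recurrence, multiple recurrence and frequent hypercyclicity as well.

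We show that the first and the last implication in \eqref{e.chain} can be reversed on $\DD$, the first one under the assumption $\inf|\phi|<1$. For $\eps>0$ put
$$X_\eps=\{x\in\T:\big||\phi(x)|-1\big|<\eps\},$$
$$\gamma_\phi(\eps)=\sup\{|f(0)|:\ \|f\|\leq1,\ |f|\leq\eps\text{ a.e. on }X_\eps\}.$$

\begin{theorem}\label{t.rec}
Let $\phi$ be a non-constant multiplier of $\DD$ and $T=M_\phi^*$. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is recurrent.
\item[(ii)] $T$ is hypercyclic.
\item[(iii)] $T$ is topologically multiply recurrent.
\item[(iv)] For all $q\in\N$ and all non-empty open sets $U_0,\dots,U_q$ there is $n\geq 1$ with $U_0\cap T^{-n}U_1\cap\dots\cap T^{-qn}U_q\neq\emptyset$.
\item[(v)] Either $\phi(\D)\cap\T\neq\emptyset$ or $\liminf_{\eps\to0}\gamma_\phi(\eps)=0$.
\end{itemize}
\end{theorem}

By Baire's theorem, (iv) says that $T,T^2,\dots,T^q$ are densely $d$-hypercyclic in the sense of \cite{BP}. For the next statement, recall that $A\subset\N$ has \emph{positive upper Banach density} if it fills a fixed positive proportion of arbitrarily long intervals.

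\begin{theorem}\label{t.fhc}
Let $\phi$ be a non-constant multiplier of $\DD$ with $\inf_\D|\phi|<1$, and let $T=M_\phi^*$. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is frequently hypercyclic.
\item[(ii)] $T$ has property $\mathcal A$.
\item[(iii)] $T$ has an invariant Borel probability measure of full support.
\item[(iv)] For every $\eps>0$ there is $A\subset\N$ of positive upper Banach density such that, for all finitely supported families $(f_n)_{n\in A}$ in $\DD$,
$$\sum_{n\in A}\phi^nf_n=0\quad\Longrightarrow\quad\Big|\sum_{n\in A}f_n(0)\Big|\leq\eps\sum_{n\in A}\|f_n\| .$$
\end{itemize}
\end{theorem}

In particular, chaos implies frequent hypercyclicity in this class, and Questions 7.2 and 7.4 of \cite{CP} have positive answers in it. The closest earlier result of this kind is the theorem of Bayart and Ruzsa \cite{BR} on weighted shifts, which covers $\phi(z)=z$. For general operators with a dense set of orbits tending to zero, the analogous passage from recurrence to hypercyclicity is known for \emph{upper} density \cite{BGLP}. Lower density requires control of one orbit at every time scale, which we obtain from an algebraic identity satisfied by $T$.

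One case of the question of Costakis and Parissis remains open. If $|\phi|>1$ on $\D$, our results characterize hypercyclicity and the last three properties in \eqref{e.chain}, but not frequent hypercyclicity; see Question \ref{q.exp}.

The usual route to frequent hypercyclicity of adjoint multipliers goes through unimodular eigenvectors \cite{BG}, and one might expect Theorem \ref{t.fhc} to have a reformulation in those terms. It does not.

\begin{theorem}\label{t.ex}
There is a multiplier $\phi:\D\to\D$ of $\DD$, H\"older continuous of order $3/4$, such that $M_\phi^*$ is frequently hypercyclic, has an invariant probability measure of full support, and has no eigenvalue of modulus one.
\end{theorem}

The question whether a non-trivial invariant measure, or frequent hypercyclicity, forces a Hilbert space operator to have a unimodular eigenvalue goes back to Flytzanis \cite{Fl} and to Bayart and Grivaux \cite{BG}; see \cite{GMM}. By Theorem \ref{t.ex} the answer is negative even in the commutant of the Bergman backward shift.

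Section \ref{s.rec} contains the proof of Theorem \ref{t.rec}. In Section \ref{s.fhc} we deduce Theorem \ref{t.fhc} from a general statement about Hilbert space operators. The example is built in Section \ref{s.ex}, and Section \ref{s.q} lists some open questions.

\section{Recurrence implies multiple recurrence}\label{s.rec}

\subsection{Carleson's formula and the necessary condition}
Let $dK=|x-y|^{-2}dx\,dy$ on $\T\times\T$, and let $H(a,b)=(a-b)\log(a/b)$ for $a,b>0$. We use two classical facts; see \cite{Ca2} and \cite{EKMR}. Carleson's formula says that if $0\neq f\in H^2$ has outer factor $f_o$, then
\begin{equation}\label{e.carl}
D(f)\geq D(f_o)=\frac12\iint H\big(|f(x)|^2,|f(y)|^2\big)\,dK .
\end{equation}
Douglas's formula and the Dirichlet principle give, for real Lipschitz $b$ on $\overline\D$,
\begin{equation}\label{e.doug}
\iint(b(x)-b(y))^2\,dK\leq C\int_\D|\nabla b|^2\,dA .
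\end{equation}
The function $H$ is convex and homogeneous of degree one, hence subadditive. It does not increase when both variables are truncated at $1$.

\begin{proposition}\label{p.nec}
If $\phi(\D)\subset\D$ and $\liminf_{\eps\to0}\gamma_\phi(\eps)>0$, then $T=M_\phi^*$ is not recurrent.
\end{proposition}

\begin{proof}
Let $n$ be large and $\eps=n^{-1/2}$. Choose $f$ with $\|f\|\leq1$, $|f(0)|\geq c$ and $|f|\leq\eps$ on $X_\eps$. Let $g$ be the outer function with modulus $\min(1,|f|)$. Then $D(g)\leq1$ by \eqref{e.carl}, and $|g(0)|\geq c/e$.

If $|\phi(z)|>1-\eps/2$, the subharmonicity of $|\phi|$ shows that $X_\eps$ has harmonic measure at least $1/2$ at $z$, so $|g(z)|\leq n^{-1/4}$. At all other points $n|\phi(z)|^{n-1}\leq C$. Hence $G_n=g^4$ satisfies $n|\phi|^{n-1}|G_n|\leq C$ on $\D$. Since $\phi\in\DD$, we get
$$\|G_n\|+\|\phi^nG_n\|\leq C,\qquad c\leq|G_n(0)|\leq1 .$$
If $x$ and $T^nx$ lie in $B(\one,r)$, the identity $\langle G_n,T^nx\rangle=\langle\phi^nG_n,x\rangle$ gives $c\leq|\phi(0)|^n+Cr$. For small $r$ this leaves finitely many possible $n\geq 1$. As $T^n\one=\overline{\phi(0)}{}^{\,n}\one\neq\one$, a smaller $r$ excludes these too.
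\end{proof}

\subsection{Algebraic relations and cut-off functions}
For the converse we first observe that, when (iv) fails, all the powers $\phi^n$ satisfy algebraic equations of bounded degree with bounded coefficients in $\DD$.

\begin{lemma}\label{l.rel}
Suppose that condition (iv) of Theorem \ref{t.rec} fails for some $q$. Then there are unit vectors $(f_{0,n},\dots,f_{q,n})\in\DD^{q+1}$, $n\geq1$, with no weakly null subsequence, such that
\begin{equation}\label{e.rel}
\sum_{i=0}^q\phi^{in}f_{i,n}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Some ball $B(v,c)$ of $\DD^{q+1}$ misses all the subspaces $\{(x,T^nx,\dots,T^{qn}x):x\in\DD\}$. For each $n$, take a unit vector orthogonal to this subspace whose inner product with $v$ has modulus at least $c$. The orthogonality is exactly \eqref{e.rel}.
\end{proof}

The main step is the following.

\begin{proposition}\label{p.suf}
If $\phi(\D)\subset\D$ and condition (iv) of Theorem \ref{t.rec} fails, then $\liminf_{\eps\to0}\gamma_\phi(\eps)>0$.
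\end{proposition}

We keep these hypotheses until the proposition is proved. By \eqref{e.rel}, $f_{0,n}\to0$ locally uniformly. So for large $n$ one of $f_{1,n},\dots,f_{q,n}$ has modulus at least $c$ somewhere in $\{|z|\leq1/4\}$.

Fix $\varrho\in[1/2,1)$ and \emph{replace $\phi$ and all $f_{i,n}$ by their dilations $\phi(\varrho z)$ and $f_{i,n}(\varrho z)$}. This preserves \eqref{e.rel}, does not increase norms, and makes all these functions holomorphic near $\overline\D$. The constants and thresholds below do not depend on $\varrho$. Define
$$E_l=\{x\in\T:|\phi(x)|^{2^l}<1/2\},\qquad\ell(y)=\min\{l\geq0:y\in E_l\}.$$
The sets $E_l$ increase with $l$.

\begin{lemma}\label{l.cut}
For every large $j$ there are Lipschitz functions $0\leq u_j\leq F_j\leq1$ on $\T$, with $u_j=0$ on $E_{j-1}$ and $u_j=F_j$ off $E_j$, such that
\begin{equation}\label{e.cut1}
\int_\T\log F_j\geq-C,\qquad\int_\T u_j^2\leq C2^{-j}.
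\end{equation}
Moreover, put $b_j=F_j-u_j$ and
$$H_j(x,y)=H\big(F_j(x)^2,F_j(y)^2\big),\qquad\Theta_j(x,y)=u_j(x)^2\,2^{(j-\ell(y))/2}\,1_{\{\ell(y)\leq j-2\}}.$$
Then
\begin{equation}\label{e.cut2}
\iint\big[(b_j(x)-b_j(y))^2+H_j+\Theta_j\big]\,dK\leq C .
\end{equation}
\end{lemma}

\begin{proof}
Write $n=2^j$, $w=\phi^n$, $f_i=f_{i,n}$, and drop the index $j$. On $\overline\D$ set
$$F=\min\Big(1,\big(\textstyle\sum_{i=1}^q|f_i|^2\big)^{1/2}\Big).$$
Some $f_i$ with $i\geq1$ has modulus at least $c$ at a point of $\{|z|\leq1/2\}$, and has $H^2$ norm at most $1$. Subharmonicity of $\log|f_i|$ gives $\int\log F\geq-C$. The bound for $H_j$ follows from \eqref{e.carl} and the two properties of $H$ noted above.

\emph{Construction of $u$.} Let
$$\rho(r,z)=\min_{|t|=r}\Big|\sum_{i=1}^qif_i(z)t^{i-1}\Big| .$$
Differentiating \eqref{e.rel} gives
\begin{equation}\label{e.diff}
\rho(|w(z)|,z)\,|w'(z)|\leq\sum_{i=0}^q|f_i'(z)| .
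\end{equation}
A non-zero polynomial has zeros on only finitely many circles $|t|=r$. By compactness and homogeneity there is therefore $c_q>0$ with
$$\int_{1/4}^{1/2}\rho(r,z)\,dr\geq c_q\Big(\sum_{i=1}^q|f_i(z)|^2\Big)^{1/2}.$$
Let $\tau(z)$ be the point of $[1/4,1/2]$ nearest to $|w(z)|$, and set
$$u(z)=\min\Big(F(z),\ c_q^{-1}\int_{1/4}^{\tau(z)}\rho(r,z)\,dr\Big).$$
This function is Lipschitz on $\overline\D$. It vanishes where $|w|\leq1/4$ and equals $F$ where $|w|\geq1/2$. Since $\rho$ depends in a Lipschitz way on $(f_1,\dots,f_q)$, inequality \eqref{e.diff} gives $|\nabla u|+|\nabla F|\leq C\sum_i|f_i'|$ almost everywhere. Thus
\begin{equation}\label{e.energy}
\int_\D\big(|\nabla u|^2+|\nabla F|^2\big)\,dA\leq C,
\end{equation}
and \eqref{e.doug} gives the bound for $b_j$. By the Schwarz--Pick lemma, $1-|\phi(z)|\geq c(1-|z|)$, so $u=0$ for $|z|\leq1-C2^{-j}$. The Cauchy--Schwarz inequality along radii now gives $\int_\T u^2\leq C2^{-j}$.

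\emph{The bound for $\Theta_j$.} After summation over $l$, it suffices to prove that
\begin{equation}\label{e.flux}
\iint u(x)^2\,1_{E_l}(y)\,dK\leq C2^{l-j}\qquad(0\leq l\leq j-2).
\end{equation}
Let $\omega$ be the Poisson integral of $1_{E_l}$. On $E_l$ we have $1-|\phi|\geq2^{-l-1}$, so $\omega\leq2^{l+1}(1-|\phi|)$ in $\D$. On the support of $u$ we have $1-|\phi|\leq2^{1-j}$. Hence $\omega\leq\theta:=2^{l-j+2}$ there, and the harmonic function $h=2\theta-\omega$ is at least $\theta$ there. The support of $u$ is disjoint from $\overline{E_l}$, so $h$ is smooth up to the boundary near it. At its points on $\T$,
$$h(x)=2\theta,\qquad\partial_rh(x)=2\int_{E_l}|x-y|^{-2}\,dy .$$
Green's formula gives
$$\frac2\theta\iint u(x)^2\,1_{E_l}(y)\,dK=\int_\D\nabla h\cdot\nabla\Big(\frac{u^2}h\Big)\,dA\leq\int_\D|\nabla u|^2\,dA,$$
because $\nabla h\cdot\nabla(u^2/h)=|\nabla u|^2-|\nabla u-(u/h)\nabla h|^2$. Now \eqref{e.flux} follows from \eqref{e.energy}.
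\end{proof}

\subsection{Averaging over scales}
The function $b_j$ vanishes where $|\phi|$ is close to $1$ and has bounded energy, but it is not holomorphic. Passing to an outer function costs the logarithm in \eqref{e.carl}. Averaging over many values of $j$ removes this loss. For a large integer $J$ define, on $\T$,
$$\lambda=2^{-J}+\frac1J\sum_{J<j\leq2J}b_j^2 .$$
Then $2^{-J}\leq\lambda\leq2$, and $\lambda=2^{-J}$ off $E_{2J}$.

\begin{lemma}\label{l.avg}
Uniformly in $J$, we have $\int\log\lambda\geq-C$ and $\iint H(\lambda(x)^2,\lambda(y)^2)\,dK\leq C$.
\end{lemma}

\begin{proof}
All sums run over $J<j\leq2J$. On $E_J$ we have $b_j=F_j$, so $\log\lambda\geq\frac2J\sum\log F_j$. Off $E_J$ we have $u_J=F_J$. Splitting according to whether $F_J>2^{-J/4}$, we deduce from \eqref{e.cut1} that $\T\setminus E_J$ has measure at most $C2^{-J/2}+C/J$. Since $\log\lambda\geq-J$, the first assertion follows.

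For the second, put
$$\Sigma(x,y)=\frac1J\sum\big[(b_j(x)-b_j(y))^2+H_j(x,y)+\Theta_j(x,y)\big].$$
By \eqref{e.cut2} and symmetry, it suffices to show that $H(\lambda(x)^2,\lambda(y)^2)\leq C\,\Sigma(x,y)$ for almost all pairs with $\lambda(x)\leq\lambda(y)$. The triangle inequality gives
$$\big(\sqrt{\lambda(y)}-\sqrt{\lambda(x)}\big)^2\leq\Sigma,$$
which settles the case $\lambda(y)\leq8\lambda(x)$.

Assume $t:=\lambda(y)>8\lambda(x)$ and let $L=\log(t/\lambda(x))$. Then $t\leq C\Sigma$ and $L\leq2J$, and we must prove $t^2L\leq C\Sigma$. This is clear if $tJ\leq16$. Otherwise let $s=tJ/4>4$. We have $b_j(y)=0$ for $j<\ell(y)$. The indices $\ell(y)\leq j<\ell(y)+s$ contribute at most $2s/J=t/2$ to $\lambda(y)$, and $2^{-J}\leq\lambda(x)\leq t/8$. So the set $I$ of indices $j\geq\ell(y)+s$ satisfies
\begin{equation}\label{e.I}
\frac1J\sum_{j\in I}F_j(y)^2\geq\frac{3t}8 .
\end{equation}
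We need the inequality
\begin{equation}\label{e.young}
a\log M\leq2H(a,b)+2bM\qquad(a,b>0,\ M\geq1).
\end{equation}
It is clear for $a\leq2b$. For $a>2b$ it follows from $a\log M\leq a\log(a/b)+bM$.

Let $j\in I$ and take $a=F_j(y)^2$, $b=F_j(x)^2$. If $b_j(x)\geq F_j(x)/2$, then \eqref{e.young} with $M=e^L$ gives
$$LF_j(y)^2\leq2H_j+8e^Lb_j(x)^2 .$$
Otherwise $u_j(x)\geq F_j(x)/2$, and \eqref{e.young} with $M=2^{s/2}$ gives
$$sF_j(y)^2\leq C(H_j+\Theta_j).$$
Since $t\leq2$ and $tL\leq8s$, in both cases
$$tL\,F_j(y)^2\leq C\big(H_j+\Theta_j+e^Lb_j(x)^2\big).$$
Sum over $I$, divide by $J$, and use \eqref{e.I} and $e^L\lambda(x)=t$. We obtain $t^2L\leq C(\Sigma+t)\leq C\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.suf}]
From now on $\phi$ is again the original symbol. Let $G_\varrho$ be the outer function with modulus $\lambda$. By Lemma \ref{l.avg} and \eqref{e.carl},
$$D(G_\varrho)\leq C,\qquad|G_\varrho|\leq2,\qquad|G_\varrho(0)|\geq c,$$
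and $|G_\varrho(x)|=2^{-J}$ whenever $|\phi(\varrho x)|^{4^J}\geq1/2$. The inclusion $\DD\subset H^2$ is compact. So, along a sequence $\varrho\to1$, the functions $G_\varrho$ converge weakly in $\DD$ and almost everywhere on $\T$. The limit $G$ obeys the same three bounds, and $|G|=2^{-J}$ almost everywhere on $\{|\phi|^{4^J}>1/2\}$.

Given a small $\eps$, choose $J$ with $4^{-J}/8<\eps\leq4^{-J}/2$. The last set then contains $X_\eps$. Thus $|G^2|\leq8\eps$ on $X_\eps$, while $\|G^2\|\leq C$ and $|G^2(0)|\geq c^2$. Hence $\gamma_\phi(\eps)$ is bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rec}]
Condition (iv) implies (ii) and (iii), and each of these implies (i). It remains to prove (i)$\Rightarrow$(v)$\Rightarrow$(iv). Since $\phi(\D)$ is connected, there are three cases.

\emph{Case 1: $|\phi|<1$ on $\D$.} Apply Propositions \ref{p.nec} and \ref{p.suf}.

\emph{Case 2: $|\phi|>1$ on $\D$.} Then $|(1/\phi)'|\leq|\phi'|$, so $1/\phi$ is a multiplier and $T^{-1}=M_{1/\phi}^*$. Conditions (i) and (iv) are the same for $T$ and $T^{-1}$, as one sees by reversing the order of the open sets. Also $\gamma_{1/\phi}(\eps)\leq\gamma_\phi(\eps)$ and $\gamma_\phi(2\eps)\leq2\gamma_{1/\phi}(\eps)$ for $\eps\leq1/2$. So Case 1 applies.

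\emph{Case 3: $\phi(\D)\cap\T\neq\emptyset$.} We must prove (iv). If it fails, a subsequence of the vectors in Lemma \ref{l.rel} converges locally uniformly to some $(f_0,\dots,f_q)\neq0$. Take $z\in\D$ with $|\phi(z)|=1$ and $a:=\phi'(z)/\phi(z)\neq0$. Along a further subsequence, $\phi(z)^n\to\zeta\in\T$. Evaluating \eqref{e.rel} at $z+t/n$ and passing to the limit gives $\sum_{k}f_k(z)\zeta^ke^{kat}=0$ for all $t\in\mathbb C$. Hence all the $f_k$ vanish at $z$. There are uncountably many such $z$, a contradiction.
\end{proof}

\begin{example}\label{ex.z}
Jensen's inequality gives $\log\gamma_\phi(\eps)\leq1+|X_\eps|\log\eps$, where $|X_\eps|$ is the measure of $X_\eps$. So $M_\phi^*$ is multiply recurrent whenever $|X_\eps|\log(1/\eps)$ is unbounded as $\eps\to0$. This applies to $\phi(z)=z$. That operator is not frequently hypercyclic \cite[Example 2.9]{BG}, so by Theorem \ref{t.fhc} it lacks property $\mathcal A$. For $\phi(z)=(1+z)/2$ we have $|1-z|^2\leq8(1-|\phi|)$ on $\T$, so $M_\phi^*$ is not recurrent.
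\end{example}

\section{Property $\mathcal A$ implies frequent hypercyclicity}\label{s.fhc}

Theorem \ref{t.fhc} will follow from a result that does not involve function theory.

\begin{theorem}\label{t.abs}
Let $T$ and $S$ be operators on a Hilbert space $\mathcal H\neq\{0\}$. Assume that $\|S\|\leq1$, that $S^nx\to0$ for all $x$, and that
\begin{equation}\label{e.helton}
T(T-S)=(T-S)S .
\end{equation}
If $T$ has an invariant probability measure of full support, then $T$ is frequently hypercyclic.
\end{theorem}

With $W=T-S$, relation \eqref{e.helton} gives $T^mW=WS^m$. By telescoping,
\begin{equation}\label{e.power}
T^n-S^n=nWS^{n-1},\qquad T^m(T^n-S^n)=\frac n{n+m}\,(T^{n+m}-S^{n+m})
\end{equation}
for $n\geq1$ and $m\geq0$. The factor $n/(n+m)$ looks the same at all scales. It will allow us to switch an orbit on and off inside every dyadic interval of time.

\subsection{Invariant measures}
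For an operator $T$ on $\mathcal H$, let $\mathcal Y(T)$ be the closure of the union of the supports of all $T$-invariant probability measures. Convolutions and images under scalar multiplication preserve invariance, so $\mathcal Y(T)$ is a closed subspace. Countable convex combinations show that $\mathcal Y(T)=\mathcal H$ if and only if there is an invariant probability measure of full support. By ergodic decomposition, every open set meeting $\mathcal Y(T)$ has positive measure for some ergodic invariant $\mu$.

The natural extension of such a $\mu$ is an ergodic stationary process $(\xi_n)_{n\in\mathbb Z}$, where $\xi_0$ has law $\mu$ and $\xi_{n+1}=T\xi_n$. We call it the \emph{stationary orbit} of $\mu$.

The next lemma is a version of the construction in \cite{GM} and \cite{GL}.

\begin{lemma}\label{l.meas}
Let $B\subset\mathcal H$ be a closed ball. Suppose that $N_i\to\infty$, $\delta>0$ and $x_i\in\mathcal H$ are such that $T^nx_i\in B$ for at least $\delta N_i$ values of $n\in[0,N_i)$. Then $\mu(B)>0$ for some invariant probability measure $\mu$.
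\end{lemma}

\begin{proof}
Let $\nu_i=N_i^{-1}\sum_{n<N_i}\delta_{T^nx_i}$. For $R\in\N$, the ball $B_R=\{\|x\|\leq R\}$ is compact and metrizable in the weak topology, which has the same Borel sets as the norm. Along a subsequence, $\nu_i|_{B_R}$ converges to a measure $\mu_R$ on $B_R$, for every $R$. The $\mu_R$ increase to a measure $\mu$ of mass at most $1$. Since $B$ is weakly closed, $\mu(B)\geq\delta$. Since $T$ is weakly continuous, $T_*\mu_R\leq\mu_{R'}$ for $R'\geq\|T\|R$. Thus $T_*\mu\leq\mu$, and equality holds because the masses agree. Normalize $\mu$.
\end{proof}

Together with Birkhoff's theorem, this shows that a Hilbert space operator has property $\mathcal A$ if and only if $\mathcal Y(T)=\mathcal H$.

\subsection{Switching a stationary orbit on and off}
In this subsection $T$ and $S$ are as in Theorem \ref{t.abs}. Let $w(t)=\min(t,1/t)^{1/2}$. Let $\mathcal G$ be the Banach space of real continuous functions $g$ on $(0,\infty)$ with $g/w\to0$ at $0$ and at $\infty$, normed by $\sup|g|/w$. We put $g(0)=0$. Call $h$ \emph{admissible} if it is real, $C^1$, compactly supported in $(0,\infty)$, and $\int h=0$. For such $h$ set
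$$h_t(s)=h(s)\frac s{s+t},\qquad\Phi_h(t)=\int_0^\infty h_t(s)\,ds=O\big(\min(t,1/t)\big).$$

\begin{lemma}\label{l.dense}
The functions $\Phi_h$, with $h$ admissible, form a dense subspace of $\mathcal G$.
\end{lemma}

\begin{proof}
Let $\nu$ be a signed measure with $\int w\,d|\nu|<\infty$ which annihilates them. Then
$$s\mapsto\int\Big(\frac s{s+t}-\frac1{1+t}\Big)d\nu(t)=(s-1)\int\frac{1+t}{s+t}\,d\nu'(t),\qquad d\nu'=\frac{t\,d\nu}{(1+t)^2},$$
is orthogonal to all admissible $h$. So it is constant, and it vanishes at $s=1$. Expanding around $s=1$, we find that the finite measure $\nu'$ annihilates $(1+t)^{-k}$ for all $k\geq0$. By the Weierstrass theorem, $\nu'=0$.
\end{proof}

\begin{lemma}\label{l.switch}
Let $(\xi_n)$ be the stationary orbit of an ergodic invariant measure $\mu$, and let $g\in\mathcal G$. Almost surely the following holds. For every $\delta>0$ there are $x\in\mathcal H$, $J\in\N$ and signs $\eps_j=\pm1$ such that
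\begin{equation}\label{e.switch}
T^mx=\Big(\sum_{j\geq J}\eps_j\,g(2^{-j}m)+\alpha_m\Big)\xi_m+r_m\qquad(m\geq0),
\end{equation}
where the errors $|\alpha_m|+\|r_m\|$ are at most $\delta$ and tend to $0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Since $\mu$ need not have any moments, we truncate. Choose $R$ with $\beta=\mu(\|x\|\leq R)>0$, and let $a_n$ be the indicator of the event $\|\xi_{-n}\|\leq R$. For $n\geq0$ and $\chi\in C^1_c(0,\infty)$, define elements of $\mathbb C\oplus\mathcal H$ by
$$z_n=(a_n-\beta,\ a_nS^n\xi_{-n}),$$
$$Z_j[\chi]=2^{-j}\sum_{n\geq1}\chi(2^{-j}n)\,(a_n,\ a_nS^n\xi_{-n})-\Big(\beta\int\chi,\ 0\Big).$$
When $\chi$ is supported in a fixed compact set, $Z_j[\chi]$ differs from $2^{-j}\sum_n\chi(2^{-j}n)z_n$ by $O(2^{-j}\|\chi'\|_\infty)$.

\emph{Step 1: two almost sure estimates.} For $n\geq k$ we have $\|S^n\xi_{-n}\|\leq\|S^k\xi_{-n}\|$, and $\mathbb E(a_0\|S^k\xi_0\|)\to0$ as $k\to\infty$. Birkhoff's theorem thus shows that $N^{-1}\sum_{n\leq N}z_n\to0$ almost surely. Summation by parts gives, for each compact subset of $(0,\infty)$, numbers $\eta_j\to0$ such that
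\begin{equation}\label{e.parts}
\|Z_j[\chi]\|\leq\eta_j\|\chi'\|_\infty
\end{equation}
for all $\chi$ supported in that set.

Next, for each admissible $h$, almost surely
\begin{equation}\label{e.square}
\sum_{j\geq1}\|Z_j[h]\|^2<\infty .
\end{equation}
This is a square function estimate of the kind studied in \cite{JOR}. To prove it, write $z_n=Q^nz_0$, where $Q$ is the contraction on $L^2(\mathbb P;\mathbb C\oplus\mathcal H)$ obtained by composing with the inverse shift and applying $1\oplus S$. Let $p_j(\zeta)=2^{-j}\sum_nh(2^{-j}n)\zeta^n$. The condition $\int h=0$ and summation by parts give, for $\zeta\in\T$,
$$|p_j(\zeta)|\leq C\min\Big(2^j|1-\zeta|+2^{-j},\ \frac1{2^j|1-\zeta|}\Big).$$
Hence $\sum_j|p_j|^2\leq C$ on $\T$. The spectral theorem, applied to a unitary dilation of $Q$, gives $\sum_j\mathbb E\|p_j(Q)z_0\|^2<\infty$. This proves \eqref{e.square}.

By Lemma \ref{l.dense}, write $g=\sum_{i\geq1}g_i$ with $g_i=\Phi_{h^{(i)}}$ and $\sum\|g_i\|_{\mathcal G}<\infty$. Fix a realization of the orbit for which \eqref{e.parts} holds, and for which \eqref{e.square} holds for every $h^{(i)}$. A Hilbert space series with square summable norms converges for almost every choice of signs. So we can fix signs $\eps_j$ such that $\sum_j\eps_jZ_j[h^{(i)}]$ converges for every $i$.

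\emph{Step 2: a single function $h=h^{(i)}$.} Put
$$y_j=\beta^{-1}2^{-j}\sum_{n\geq1}h(2^{-j}n)\,a_n\,(T^n-S^n)\xi_{-n}.$$
By \eqref{e.power}, $T^m(T^n-S^n)\xi_{-n}=\frac n{n+m}(\xi_m-S^mS^n\xi_{-n})$. Therefore
\begin{equation}\label{e.yj}
T^my_j=g_i(2^{-j}m)\,\xi_m+\beta^{-1}(Z'\xi_m-S^mZ''),\qquad(Z',Z'')=Z_j[h_{2^{-j}m}].
\end{equation}
The case $m=0$ shows that $x_{i,J}=\sum_{j\geq J}\eps_jy_j$ converges. We have $\|h_t'\|_\infty\leq C/t$ for $t\geq1$, and $\|h_t'-h'\|_\infty\leq Ct$ for $t\leq1$. By \eqref{e.parts},
$$\Big\|\sum_{j\geq J}\eps_jZ_j[h_{2^{-j}m}]\Big\|\leq C\sum_{j\geq J}\eta_j\min\Big(\frac{2^j}m,\frac m{2^j}\Big)+\Big\|\sum_{j\geq J,\ 2^j>m}\eps_jZ_j[h]\Big\| .$$
The right side tends to $0$ as $m\to\infty$ for fixed $J$. It also tends to $0$ uniformly in $m$ as $J\to\infty$. Since $\|S\|\leq1$, it follows from \eqref{e.yj} that $x_{i,J}$ satisfies \eqref{e.switch} for $g_i$, with errors that have the same two properties.

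\emph{Step 3: summation.} Let $C_0=\sup_{t>0}\sum_{j\in\mathbb Z}w(2^{-j}t)<\infty$, and choose $i_0$ with $C_0\sum_{i>i_0}\|g_i\|_{\mathcal G}\leq\delta/2$. Choose $J$ and integers $J_i\geq J$, with $J_i=J$ for $i\leq i_0$, such that the errors of $x_{i,J_i}$ are at most $2^{-i-1}\delta$. Taking $m=0$ shows that $x=\sum_ix_{i,J_i}$ converges. It satisfies \eqref{e.switch}, with errors given by the sum of the individual errors and by the additional scalar
$$-\sum_{i>i_0}\ \sum_{J\leq j<J_i}\eps_j\,g_i(2^{-j}m).$$
Each of these two contributions is at most $\delta/2$, and tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.abs}]
Let $B(v_k,2\rho_k)$, $k\geq1$, be a base of the topology. Choose ergodic invariant measures $\mu_k$ with $\mu_k(B(v_k,\rho_k))>0$. Choose continuous functions $g_k$ with pairwise disjoint compact supports in $(1,2)$, such that $g_k=1$ on some interval and $g_k=-1$ on another.

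For each $k$, fix a realization $(\xi^k_m)$ of the stationary orbit of $\mu_k$ which satisfies Lemma \ref{l.switch} for $g_k$. We also require it to satisfy Birkhoff's theorem for the indicator of $B(v_k,\rho_k)$ and for the functions $\min(1,\|x\|/p)$, $p\in\N$. We can then find $\delta_k>0$ with
$$\delta_k(1+\|\xi_0^k\|)\leq2^{-k},\qquad\sup_{M\geq1}\frac1M\sum_{m=1}^M\min(1,\delta_k\|\xi_m^k\|)\leq2^{-k}.$$
Let $x_k$ be given by Lemma \ref{l.switch} with $\delta=\delta_k$, and let $G_k(m)$ be the sum over $j$ in \eqref{e.switch}. Then $\|x_k\|\leq2^{-k}$, and $x=\sum x_k$ satisfies
$$T^mx=\sum_kG_k(m)\xi_m^k+e_m,\qquad e_m=\sum_k(\alpha_m^k\xi_m^k+r_m^k).$$
The Ces\`aro means in $m$ of $\min(1,\|\alpha_m^k\xi_m^k+r_m^k\|)$ are at most $2^{1-k}$, and they tend to $0$ for each $k$. Hence the Ces\`aro means of $\min(1,\|e_m\|)$ tend to $0$.

Fix $k$. For each large $j$, whatever the sign attached to $j$, we have $G_k=1$ on one of two fixed intervals dilated by $2^j$. There all other $G_l$ vanish, so $T^mx=\xi_m^k+e_m$. By Birkhoff's theorem, this interval contains at least $c_k2^j$ integers $m$ with $\xi^k_m\in B(v_k,\rho_k)$, where $c_k>0$. All but $o(2^j)$ of them satisfy $\|e_m\|<\rho_k$. Since this holds for every large $j$, the set $\{m:T^mx\in B(v_k,2\rho_k)\}$ has positive lower density.
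\end{proof}

\subsection{Application to multipliers}
Let $\phi(\D)\subset\D$ and $T=M_\phi^*$. Define
$$Nf(z)=\phi(0)f(0)+\int_0^z\phi f',\qquad Vf(z)=\int_0^zf\phi' .$$
Then $M_\phi=N+V$ and $VM_\phi=NV$. Taking adjoints, we see that $S=N^*$ satisfies \eqref{e.helton}. The unitary map $f\mapsto(f(0),f')$ carries $N$ to the direct sum of the scalar $\phi(0)$ and multiplication by $\phi$ on the Bergman space. So $S$ is a contraction, and testing on Bergman kernels shows that $S^n\to0$ strongly. Thus Theorem \ref{t.abs} applies to $T$. By \eqref{e.power} we also have $\|T^n\|=O(n)$.

\begin{lemma}\label{l.one}
If $\phi(\D)\subset\D$ and $\one\in\mathcal Y(T)$, then $\mathcal Y(T)=\DD$.
\end{lemma}

\begin{proof}
Every $f\perp\mathcal Y(T)$ vanishes at $0$. We show that $zg\perp\mathcal Y(T)$ implies $g\perp\mathcal Y(T)$. Then every such $f$ vanishes to infinite order, and the lemma follows.

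Let $(\xi_n)$ be the stationary orbit of an ergodic measure. By Birkhoff's theorem there is $R$ such that, almost surely, for every large $n$ some $n'\in[n,2n]$ has $\|\xi_{-n'}\|\leq R$. Hence $\|\xi_{-n}\|=O(n)$.

Let $Lf=(f-f(0))/z$, so that $M_z^*L^*=I$. Since $T$ commutes with $M_z^*$, whose kernel is $\mathbb C\one$, there is a bounded functional $\vartheta$ with $TL^*x-L^*Tx=\vartheta(x)\one$. The process
$$\zeta_n=L^*\xi_n+\sum_{k\geq0}\overline{\phi(0)}{}^{\,k}\,\vartheta(\xi_{n-1-k})\,\one$$
is well defined and stationary, with $T\zeta_n=\zeta_{n+1}$ and $M_z^*\zeta_n=\xi_n$. So $\zeta_0\in\mathcal Y(T)$ almost surely, and $\langle g,\xi_0\rangle=\langle zg,\zeta_0\rangle=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.fhc}]
Clearly (i) implies (ii), and we have seen that (ii) and (iii) are equivalent. If $\|T^nx-\one\|\leq\eps$ for all $n\in A$, then pairing $\sum\phi^nf_n=0$ with $x$ gives the inequality in (iv). So (ii) implies (iv). It remains to deduce (i) from (iv).

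If $\phi(\D)$ meets $\T$, then (i) always holds. Indeed, an operator is frequently hypercyclic if, for every countable $Z\subset\T$, its eigenvectors with eigenvalues in $\T\setminus Z$ span a dense subspace \cite{BG}, \cite{Gr}. Here the reproducing kernel at $z$ is an eigenvector with eigenvalue $\overline{\phi(z)}$, and the kernels at any uncountable set of points span a dense subspace.

Otherwise $\phi(\D)\subset\D$. Let $\eps$ and $A$ be as in (iv), and let $F\subset A$ be finite. The annihilator of $\{(T^nx)_{n\in F}:x\in\DD\}\subset\ell^\infty(F;\DD)$ consists of the families in $\ell^1(F;\DD)$ with $\sum\phi^nf_n=0$. By the Hahn--Banach theorem, some $x$ satisfies $\|T^nx-\one\|\leq2\eps$ for all $n\in F$. Apply this to the intersections of $A$ with long intervals in which it has a fixed positive proportion. Lemma \ref{l.meas} shows that $\one$ is within $2\eps$ of $\mathcal Y(T)$. As $\eps$ is arbitrary, Lemma \ref{l.one} gives (iii), and Theorem \ref{t.abs} gives (i).
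\end{proof}

\begin{remark}
The proof of (iv) used only that each ball around $\one$ is visited by some orbit along a set of positive upper Banach density. So U-frequent and reiterative hypercyclicity, and frequent, U-frequent and reiterative recurrence (see \cite{BGLP}) can all be added to Theorem \ref{t.fhc}. The equivalence of (i), (ii) and (iii) holds, with the same proof, when $dA$ is multiplied by any positive, continuous, integrable weight.
\end{remark}

\section{A symbol without unimodular eigenvalues}\label{s.ex}

We shall prescribe unimodular values of $\phi$ on a sequence of small Cantor sets. Each set will carry invariant measures but no eigenvector, and their union will be large enough to force $\mathcal Y(T)=\DD$.

Let $E=\{255\sum_{k\geq1}\omega_k256^{-k}:\omega_k\in\{0,1\}\}\subset[0,1]$, and let $\sigma$ be the law obtained from independent fair digits $\omega_k$. Then $\sigma([x-t,x+t])\asymp t^{1/8}$ for $x\in E$ and $0<t\leq1$. A \emph{cylinder of generation $n$} is obtained by fixing $\omega_1,\dots,\omega_n$. Locally constant functions on $E$ are Lipschitz, and $\Lip$ denotes the Lipschitz constant.

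\subsection{Invariant measures on a Cantor set}
The next lemma rests on Menshov's phenomenon that trigonometric polynomials with only high frequencies can approximate $1$ in measure; see \cite{KO}.

\begin{lemma}\label{l.men}
Let $\Lambda:L^2(\sigma)\to\mathcal H$ be compact and let $\eta>0$. There is an injective $h:E\to\mathbb R$ with $\Lip h\leq\eta$ and the following property. If an operator $T$ and a real number $\theta$ satisfy $T\Lambda v=\Lambda(e^{i(\theta+h)}v)$ for all $v\in L^2(\sigma)$, then $\Lambda1\in\mathcal Y(T)$.
\end{lemma}

\begin{proof}
We construct locally constant functions $g_k:E\to\mathbb Z$ and $v_k:E\to\mathbb C$ by induction. Put $M_k=\prod_{l<k}(1+\|v_l\|_\infty)$ and $I_k=[2^{-k},2\pi-2^{-k}]$. Choose $n_k\geq k$ such that all earlier functions are constant on the cylinders $B$ of generation $n_k$. We require that the sets $g_k(B)$ be pairwise disjoint, and that
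\begin{equation}\label{e.men}
\sum_B\big\|\Lambda\big(1_B(e^{i\tau g_k}v_k-1)\big)\big\|\leq2^{-k}/M_k\qquad(\tau\in I_k).
\end{equation}

By Runge's theorem, each $z^{-N}$ is a uniform limit of polynomials on a proper closed arc of $\T$. So there are polynomials $p_B(\tau)=\sum_{\nu\in N_B}c_\nu e^{i\nu\tau}$, with pairwise disjoint finite sets $N_B\subset\mathbb Z$, which are as close to $1$ on $I_k$ as we wish. Adding zero coefficients, we may assume $|N_B|=2^d$ for all $B$. Label $N_B$ by $\{0,1\}^d$. For $x\in B$ and a large $P$, let $g_k(x)$ be the element of $N_B$ with label $(\omega_{P+1},\dots,\omega_{P+d})$, and let $v_k(x)=2^dc_{g_k(x)}$. As $P\to\infty$, the functions $2^d1_{B\cap\{g_k=\nu\}}$, $\nu\in N_B$, tend weakly to $1_B$. Since $\Lambda$ is compact, $\Lambda(1_Be^{i\tau g_k}v_k)\to p_B(\tau)\Lambda1_B$ uniformly in $\tau$. This gives \eqref{e.men}.

Now choose $t_k>0$ decreasing so fast that
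$$\sum_kt_k\Lip g_k\leq\eta,\qquad t_kM_k\|g_k\|_\infty\leq2^{-k},\qquad2\sum_{l>k}t_l\|g_l\|_\infty<t_k,$$
and put $h=\sum t_kg_k$. For $x\neq y$ there is a first $k$ with $g_k(x)\neq g_k(y)$. The last condition then gives $h(x)\neq h(y)$.

Let $\tau=(\tau_k)$ be a sequence of independent variables, uniform modulo $2\pi$. Fix $n\geq1$, and for $k\geq n-1$ set
$$\zeta_k(\tau)=\Lambda\Big(\prod_{l\leq k}e^{i\tau_lg_l}\prod_{n\leq l\leq k}v_l\Big).$$
By \eqref{e.men}, $\|\zeta_k-\zeta_{k-1}\|\leq2^{-k}$ when $k\geq n$ and $\tau_k\in I_k$. By the Borel--Cantelli lemma, $\zeta_k$ converges almost surely to some $\zeta$. With $t=(t_k)$ we have
$$\|T\zeta_k(\tau)-e^{i\theta}\zeta_k(\tau+t)\|\leq\|\Lambda\|M_{k+1}\sum_{l>k}t_l\|g_l\|_\infty\leq2^{-k}\|\Lambda\| .$$
Hence $T\zeta(\tau)=e^{i\theta}\zeta(\tau+t)$ almost surely. If $\tau_0$ is another independent uniform variable, the law of $e^{i\tau_0}\zeta$ is therefore $T$-invariant. With positive probability, $\tau_k\in I_k$ for all $k\geq n$, while $\tau_0,\dots,\tau_{n-1}$ are as close to $0$ as we like. On this event $\|e^{i\tau_0}\zeta-\Lambda1\|\leq2^{2-n}$. Since $n$ is arbitrary, $\Lambda1\in\mathcal Y(T)$.
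\end{proof}

\subsection{Prescribing the symbol}
We work in the upper half-plane $\mathbb C_+$. For $j\geq3$ let $x_j=1/\log j$ and $r_j=x_j-x_{j+1}$. The numbers $r_j\asymp1/(j\log^2j)$ decrease, and
\begin{equation}\label{e.points}
\sum_jr_j\log\frac1{r_j}=\infty,\qquad\sup_j\sum_{k\neq j}\frac{r_k^2}{|x_k-x_j|^2}<\infty .
\end{equation}
For the second assertion, note that $|x_k-x_j|\geq(k-j)r_k$ if $k>j$, and $|x_k-x_j|\geq c\min(j-k,k)r_k$ if $k<j$.

The proof of the next lemma starts from the classical construction of peak functions as reciprocals of potentials. For peak sets in H\"older classes see \cite{NW}.

\begin{lemma}\label{l.int}
There are $a,\eta\in(0,1/10)$ such that the following holds with $\ell_j=ar_j$. Given real functions $h_j$ on $E$ with $\Lip h_j\leq\eta\ell_j$, there are real numbers $\theta_j$ and a holomorphic function $\psi$ on $\mathbb C_+$ such that:
\begin{itemize}
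\item[(a)] $\re\psi>0$ on $\mathbb C_+$, and $\psi$ is $3/4$-H\"older on $\overline{\mathbb C_+}$ and holomorphic at $\infty$;
\item[(b)] $\psi(x_j+\ell_jx)=i(\theta_j+h_j(x))$ for all $x\in E$ and all $j$;
\item[(c)] with countably many exceptions, $\psi$ continues holomorphically across each real zero of $\re\psi$ outside $\bigcup_j(x_j+\ell_jE)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{One Cantor set.} Let $\kappa(z)=(-iz)^{-7/8}$ on $\overline{\mathbb C_+}\setminus\{0\}$, so that $\re\kappa\geq c_0|\kappa|$ with $c_0=\cos(7\pi/16)$. For real Lipschitz $g$ on $E$ put
$$U(z)=\int\kappa(z-x)\,d\sigma(x),\qquad\Psi_g(z)=\frac1{U(z)}\Big(1+i\int g(x)\kappa(z-x)\,d\sigma(x)\Big).$$
Let $\delta$ be the distance from $z$ to $E$, attained at $x_0$. Then $|U(z)|\asymp\int|z-x|^{-7/8}d\sigma(x)$. So $1/|U|\asymp\delta^{3/4}$ for $\delta\leq1$ and $1/|U|\asymp\delta^{7/8}$ for $\delta\geq1$. Also $|U'|\leq C|U|/\delta$. For $x\in E$ we have $|x-x_0|\leq\min(1,2|z-x|)$. Subtracting $g(x_0)$ under the integral sign, we obtain
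\begin{equation}\label{e.Psi}
\Big|\Psi_g(z)-ig(x_0)-\frac1{U(z)}\Big|\leq\frac{2\Lip g}{|U(z)|}.
\end{equation}
Let $\eta=c_0/8$ and assume $\Lip g\leq2\eta$. By \eqref{e.Psi}, $\Psi_g$ extends continuously to $E$ with value $ig$, and $\re\Psi_g\asymp1/|U|$ off $E$. By linearity, \eqref{e.Psi} also gives
\begin{equation}\label{e.lin}
|\re\Psi_g-\re\Psi_{\tilde g}|\leq2\Lip(g-\tilde g)/|U| .
\end{equation}
The same subtraction, followed by differentiation, gives $|\Psi_g'|\leq C(1+1/(\delta|U|))$. Thus on a bounded real interval $\re\Psi_g=O(\delta^{3/4})$ and $\Psi_g'=O(\delta^{-1/4})$. So $\re\Psi_g$ is $3/4$-H\"older there, uniformly in $g$.

\emph{Localization.} For compactly supported real $p$ put
$$\mathcal Sp(z)=\frac1{\pi i}\int_{\mathbb R}\frac{p(t)}{t-z}\,dt .$$
The real part of $\mathcal Sp$ is the Poisson integral of $p$. Fix a smooth $0\leq\chi\leq1$ which equals $1$ on $[-1,1]$ and is positive exactly on $(-2,2)$. For $R\geq2$ let $p_g(t)=\chi(t/R)\re\Psi_g(t)$. Since $\Psi_g(z)=O(|z|^{7/8})$ at infinity, the Herglotz representation gives
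$$(\Psi_g-\mathcal Sp_g)'(z)=\frac1{\pi i}\int\frac{(1-\chi(t/R))\re\Psi_g(t)}{(t-z)^2}\,dt .$$
So on $[0,1]$ the difference $\Psi_g-\mathcal Sp_g$ is purely imaginary, with Lipschitz constant at most $CR^{-1/8}$. Also $\|p_g\|_1\leq CR^{15/8}$. These constants do not depend on $R$.

\emph{All the Cantor sets.} Put $a=1/(10R)$. Let $\mathcal B$ be the set of sequences $\mathbf g=(g_j)$ with $g_j(0)=0$ and $\Lip g_j\leq2\eta$. It is complete for the distance $\sup_j\Lip(g_j-\tilde g_j)$. For $\mathbf g\in\mathcal B$ set
$$P_j(t)=\ell_j\,p_{g_j}\Big(\frac{t-x_j}{\ell_j}\Big),\qquad\psi=\mathcal S\Big(\sum_jP_j\Big).$$
The functions $P_j\geq0$ are uniformly $3/4$-H\"older and are supported in the disjoint intervals $|t-x_j|\leq r_j/5$. Privalov's theorem on conjugate functions gives (a). Inside the $j$-th interval, $P_j$ vanishes only on $x_j+\ell_jE$. Off these intervals and the point $0$, the function $\psi$ is holomorphic. This gives (c).

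For $x\in E$ we can write
$$\ell_j^{-1}\psi(x_j+\ell_jx)=i\big(g_j(x)+e_j(\mathbf g)(x)\big)$$
with $e_j(\mathbf g)$ real. Since $\|P_k\|_1\leq C\ell_k^2R^{15/8}\leq Cr_k^2R^{-1/8}$, estimate \eqref{e.points} gives
$$\Lip e_j(\mathbf g)\leq CR^{-1/8}+C\sum_{k\neq j}\frac{\|P_k\|_1}{|x_k-x_j|^2}\leq CR^{-1/8}.$$
By \eqref{e.lin}, the same computation gives
$$\Lip\big(e_j(\mathbf g)-e_j(\tilde{\mathbf g})\big)\leq CR^{-1/8}\sup_k\Lip(g_k-\tilde g_k).$$
Fix $R$ with $CR^{-1/8}\leq\eta$; this choice does not depend on the $h_j$. Consider the map sending $\mathbf g$ to $(h_j/\ell_j-e_j(\mathbf g))_j$, with each entry normalized to vanish at $0$. It is a contraction of $\mathcal B$ into itself, and its fixed point gives (b).
\end{proof}

\subsection{The example}
\begin{proof}[Proof of Theorem \ref{t.ex}]
Identify $\D$ with $\mathbb C_+$ by the Cayley transform, and let $\ell_j$ and $\eta$ be as in Lemma \ref{l.int}. For $f\in\DD$ put
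$$f_j(z)=f(x_j+\ell_jz),\qquad D_j=\int_Q|f_j'|^2,\qquad Q=(-1,2)\times(0,2).$$
The rectangles $x_j+\ell_jQ$ are disjoint, so $\sum_jD_j\leq C\,D(f)$.

Let $\nu$ be either $\sigma$ or Lebesgue measure on $[0,1]$. The mean value inequality on disks of radius $y/2$ gives
$$\int|f_j'(x+iy)|^2\,d\nu(x)\leq Cy^{1/8-2}D_j\qquad(0<y\leq1).$$
So $f_j(\cdot+iy)$ converges in $L^2(\nu)$ as $y\to0$, with error at most $Cy^{1/16}D_j^{1/2}$. The limit $f_j^\nu$ satisfies
\begin{equation}\label{e.trace}
\|f_j^\nu-f_j(i)\|_{L^2(\nu)}\leq CD_j^{1/2}.
\end{equation}
In particular the operator $R_j:\DD\to L^2(\sigma)$, $R_jf=f_j^\sigma$, is a norm limit of compact operators.

Apply Lemma \ref{l.men} to $\Lambda=R_j^*$ to obtain injective functions $h_j$ with $\Lip h_j\leq\eta\ell_j$. Let $\psi$ be given by Lemma \ref{l.int}, and put $\phi=e^{-\psi}$. This is a non-constant $3/4$-H\"older self-map of $\D$. It is a multiplier, because $|\phi'(z)|^2\leq C(1-|z|)^{-1/2}$ and $\DD\subset H^2$. Let $T=M_\phi^*$.

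\emph{$T$ is frequently hypercyclic.} By (b), $R_j(\phi f)=e^{-i(\theta_j+h_j)}R_jf$. Taking adjoints and using Lemma \ref{l.men}, we get $R_j^*1\in\mathcal Y(T)$ for all $j$. Let $f\perp\mathcal Y(T)$. Then $\int f_j^\sigma\,d\sigma=0$ for all $j$. We conclude with an entropy argument in the style of Carleson \cite{Ca1}. By \eqref{e.trace} for $\sigma$, we have $|f_j(i)|^2\leq CD_j$. By \eqref{e.trace} for Lebesgue measure, $\int_0^1|f_j|^2\leq CD_j$. Jensen's inequality gives
$$\int_{x_j}^{x_j+\ell_j}\log|f|^2\leq\ell_j\log(CD_j)\leq\ell_j\log\ell_j+CD_j .$$
By \eqref{e.points}, the sum over $j$ is $-\infty$. Thus $\log|f|$ is not integrable on $\T$, and $f=0$. Hence $\mathcal Y(T)=\DD$. So $T$ has an invariant probability measure of full support, and it is frequently hypercyclic by Theorem \ref{t.fhc}.

\emph{$T$ has no unimodular eigenvalue.} Let $|\lambda|=1$. The function $\phi-\lambda\in\DD$ is continuous on $\overline\D$. It is outer, because $1-\bar\lambda\phi$ has positive real part. Its zero set is countable, by (b), (c) and the injectivity of the $h_j$. A theorem of Hedenmalm and Shields \cite{HS} states that the polynomial multiples of an outer function in $\DD\cap C(\overline\D)$ with countably many zeros are dense in $\DD$. Hence $\ker(T-\bar\lambda)=((\phi-\lambda)\DD)^\perp=\{0\}$.
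\end{proof}

\section{Further questions}\label{s.q}

\begin{question}\label{q.exp}
Suppose that $|\phi|>1$ on $\D$. An invertible operator and its inverse have the same invariant measures. So $M_\phi^*$ has property $\mathcal A$ if and only if $1/\phi$ satisfies condition (iv) of Theorem \ref{t.fhc}. Is $M_\phi^*$ then frequently hypercyclic? Our proof does not apply, since $S$ is no longer a contraction.
\end{question}

\begin{question}
Does every frequently hypercyclic $M_\phi^*$ on $\DD$ have an \emph{ergodic} measure of full support? A positive answer would also settle Question \ref{q.exp}.
\end{question}

\begin{question}
Relation \eqref{e.helton} reflects the fact that the norm of $\DD$ involves a single derivative. Do the dynamical equivalences in Theorems \ref{t.rec} and \ref{t.fhc} hold on spaces defined by derivatives of higher order, such as the Drury--Arveson space in large dimension?
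\end{question}

\end{document}
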